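\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Hankel operators and weak products]
{Hankel operators and weak products of Hardy spaces on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weak factorization of $H^p(\T^d)$, $d\ge2$, fails for every $1<p<\infty$ and all finite exponents of the factors. In particular, $H^2\ne H^4\odot H^4$ on the bidisc. More precisely, if $\sum 1/p_l<1$, then $H^{p_1}\odot\dots\odot H^{p_n}$ contains the Hardy space built on a rearrangement invariant space only when one of the factors already contains it. We also find the optimal rearrangement invariant space for symbols of Hankel operators from $H^p$ to $H^q$, $q<p$. Finally, we prove that three off-diagonal upper bounds for bi-commutators, whose sharpness was left open by Airta, Hyt\"onen, Li, Martikainen and Oikari, cannot be reversed.
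\end{abstract}
\keywords{Hankel operator, weak factorization, polydisc, rearrangement invariant spaces, bi-commutator}
\subjclass[2020]{47B35, 32A35, 46E30, 42B20}
\maketitle

\section{Introduction}

The Hankel form $\Gamma_b$ and the (small) Hankel operator $H_b$ with a symbol $b\in L^1(\T^d)$ act on analytic polynomials by
\begin{equation}\label{def}
\Gamma_b(f,g)=\int_{\T^d}fg\overline b\,d\sigma
\quad\text{and}\quad H_bf=P(bJf).
\end{equation}
Here $\sigma$ is the normalized Haar measure, $P$ is the Riesz projection and $Jf(z)=f(\overline z)$.

For $d=1$ every function in $H^p$ is a product of functions in $H^{p_1}$ and $H^{p_2}$ whenever $1/p=1/p_1+1/p_2$. By duality this gives the following theorem, due to Nehari \cite{Neh57} when $p=q=2$ (see \cite{Tol87} for distinct exponents).

\smallskip
\noindent{\bf Nehari theorem.} {\it Let $1<q\le p<\infty$ and $1/r=1/q-1/p$. A Hankel operator is bounded from $H^p(\T)$ to $H^q(\T)$ if and only if it has a symbol in $L^r(\T)$.}
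\smallskip

On the bidisc single products do not suffice \cite{Ros75}. However, as Coifman, Rochberg and Weiss \cite{CRW76} observed for the ball, the duality argument needs only weak factorization, that is, a representation by an absolutely convergent series of products. The space of such series is the weak product $H^{p_1}\odot H^{p_2}$. The equality $H^1=H^2\odot H^2$ on the bidisc was asserted in \cite{FL02}, but a gap was later found in the proof. Very recently it was disproved by Limani, Perfekt and Rydhe and by Ma, Lu and Zu.

\smallskip
\noindent{\bf Theorem \cite{LPR26,MLZ26}.} {\it For $d\ge2$ there is a function in $\bigcap_{s<2}H^s(\T^d)$ which does not belong to $H^2\odot H^2$.}
\smallskip

This theorem also excludes $H^p=H^{p_1}\odot H^{p_2}$ when $p<2$ and $p_1,p_2\ge2$. It says nothing about $p\ge2$, since $H^2\subset H^2\odot H^2$, and so it leaves open, for instance, whether $H^2=H^4\odot H^4$.

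The same question has a real variable form. Hyt\"onen \cite{Hyt21} proved that the commutator of $b$ with a non-degenerate singular integral maps $L^p$ to $L^q$, $q<p$, exactly when $b\in L^r$ modulo constants. Airta, Hyt\"onen, Li, Martikainen and Oikari \cite{AHLMO} studied the bi-parameter analogue between mixed norm spaces. In the three off-diagonal cases where neither exponent increases they proved that the natural condition is sufficient and left its necessity open (see also \cite{MO24}).

We answer both questions in the negative, the first one in an optimal form. Let $d\ge2$, $1<p_1\le\dots\le p_n<\infty$ and $\sum1/p_l<1$. For every rearrangement invariant space $X$ we show that
\[
H[X]\subset H^{p_1}\odot\dots\odot H^{p_n}
\quad\Longleftrightarrow\quad X\subset L^{p_1}
\]
(Theorem \ref{main}). Thus a size condition guarantees weak factorization only if it guarantees the trivial factorization $F=F\cdot1\cdots1$. Dually, the smallest rearrangement invariant space containing a symbol of every bounded Hankel operator $H^p\to H^q$, $q<p$, is $L^{\max(p',q)}$ rather than $L^r$ (Theorem \ref{symbols} and Corollary \ref{operators}). Both theorems also cover $H^2\odot H^2$, where they sharpen \cite{LPR26,MLZ26}.

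Section 2 fixes notation and lists the known results that we use. In Section 3 we construct polynomials whose Hankel forms on $H^2\times H^2$ are small, but whose $L^t$ norms behave like those of the indicator of a small set. The recursion and its Hankel estimate (Lemma \ref{MLZ}) are due to Ma, Lu and Zu. A critical branching process of the kind that describes its limit appears in \cite{LPR26}. We add control of the higher moments and an inequality for sums of lacunary dilates.

Section 4 contains the main theorems. Their source is Lemma \ref{form}, which says that the Hankel form of such a lacunary sum is, up to a small error, a sum of terms in which only one factor has high frequencies. Bi-commutators are treated in Section 5.

\section{Notions and notations}

We write $\langle f,g\rangle=\int f\overline g\,d\sigma$ and denote by $t'$ the exponent conjugate to $t$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the exponents and spaces under consideration. The degree of a trigonometric polynomial is the least $D$ such that its spectrum lies in $[-D,D]^d$. A function is analytic if its spectrum lies in $\Z_+^d$, where $\Z_+=\{0,1,\dots\}$. For $z\in\T^2$ we put $z^N=(z_1^N,z_2^N)$. By the M.~Riesz theorem, $P$ and the Fourier projections onto rectangles are uniformly bounded on $L^t(\T^d)$ for each $1<t<\infty$.

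Rearrangement invariant (r.i.) spaces over $(\T^d,\sigma)$ are understood as in \cite{BS88}. In particular, they have the Fatou property, $L^\infty\subset X\subset L^1$, and the K\"othe dual $X'$ satisfies $X''=X$. Let $f^*$ be the non-increasing rearrangement of $|f|$ and $f^{**}(t)=t^{-1}\int_0^tf^*$. If $\varphi\ge0$ is a function on $(0,1)$, then $\|\varphi\|_X$ denotes the norm of any function on $\T^d$ equimeasurable with $\varphi$. We recall from \cite[Chapter 2]{BS88} that $(f+g)^{**}\le f^{**}+g^{**}$ and
\begin{equation}\label{HLP}
f^{**}\le g^{**}\ \Longrightarrow\ \|f\|_X\le\|g\|_X.
\end{equation}
The Hardy space $H[X]$ is the closed subspace of analytic functions in $X$, and $H^p=H[L^p]$.

Let $n\ge2$ and $\bp=(p_1,\dots,p_n)$, where $1<p_l<\infty$ and $1/p=\sum1/p_l\le1$. The weak product
\[
W_{\bp}=H^{p_1}\odot\dots\odot H^{p_n}
\]
consists of the sums $F=\sum_j\prod_{l}f_{l,j}$ with $f_{l,j}\in H^{p_l}$ and $\sum_j\prod_l\|f_{l,j}\|_{p_l}<\infty$. The infimum of the latter sums is the norm of $F$. This is a Banach space, continuously embedded in $H^p$. We call $\bp$ \emph{admissible} if $p_1\le\dots\le p_n$ and either $\sum1/p_l<1$ or $\bp=(2,2)$.

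A Hankel form is a form $\Gamma(f_1,\dots,f_n)=\ell(f_1\cdots f_n)$, where $\ell$ is a linear functional on analytic polynomials. If $\ell=\langle\cdot,b\rangle$ with $b\in L^1$, then $b$ is called a symbol of $\Gamma$ and we write $\Gamma=\Gamma_b$. The norm of $\Gamma$ on $H^{p_1}\times\dots\times H^{p_n}$ is denoted by $\|\Gamma\|_{\bp}$. For a polynomial $b$ we have
\begin{equation}\label{dual}
|\langle F,b\rangle|\le\|\Gamma_b\|_{\bp}\|F\|_{W_{\bp}}.
\end{equation}
Integration in $z_3,\dots,z_d$ is contractive on each $L^t$ and multiplicative on analytic polynomials. Hence, if $b$ depends only on $z_1,z_2$, the norm $\|\Gamma_b\|_{\bp}$ is the same for all $d\ge2$. All our constructions will therefore take place on $\T^2$.

We use the multilinear Riesz--Thorin theorem \cite[Section 4.4]{BL76} and the Riesz--Thorin theorem for mixed norms \cite{BP61}. We also need the $K$-closedness of the couple $(H^1,H^\infty)$ on the bidisc.

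\smallskip
\noindent{\bf Kislyakov--Xu theorem \cite{KX96}.} {\it If $v\in H^1(\T^2)$ and $v=g+h$ with $g\in L^\infty$, $h\in L^1$, then there is $G\in H^\infty(\T^2)$ such that $\|G\|_\infty\lesssim\|g\|_\infty$ and $\|v-G\|_1\lesssim\|h\|_1$.}
\smallskip

Finally, for every continuous function $\Phi$ on $\T^2\times\T^2$,
\begin{equation}\label{equi}
\lim_{N\to\infty}\int_{\T^2}\Phi(z,z^N)\,d\sigma(z)=\int_{\T^2}\int_{\T^2}\Phi(z,w)\,d\sigma(z)\,d\sigma(w).
\end{equation}
This is clear for characters and follows in general by uniform approximation.

\section{Preliminaries}

Put $\omega_0=1$ and $\omega_i=2$ for $i\ge1$. For an analytic polynomial $f$ on $\T^2$ let
\[
\|f\|_\times^2=\sum_{i,j\ge0}\omega_i\omega_j|\widehat f(i,j)|^2,\qquad
\|f\|_+^2=\sum_{i,j\ge0}(\omega_i+\omega_j)|\widehat f(i,j)|^2.
\]
Denote by $[b]_\times$ and $[b]_+$ the norms of the bilinear form $\Gamma_b$ with respect to these two norms. Then
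\begin{equation}\label{start}
\|\Gamma_b\|_{(2,2)}\le4[b]_\times\quad\text{and}\quad[z_1z_2]_\times=1/2.
\end{equation}
The weights, the next lemma and its proof come from \cite[Lemmas 2.5 and 2.6]{MLZ26}. We include the argument because we need a free choice of the parameters.

\begin{lemma}\label{MLZ}
Let $b$ be an analytic polynomial on $\T^2$ divisible by $z_1z_2$.
\begin{enumerate}
\item[(a)] If $N=2L+1$ and $L\ge\deg b$, then
\[
[b(z_1,z_2^N)+b(z_1^N,z_2)]_+\le[b]_\times.
\]
\item[(b)] Let $h$ be a trigonometric polynomial on $\T$ with $0\le h\le1$ and $\widehat h(0)=1/2$. For $N>\deg h$ define $h_N$ by $\widehat{h_N}(l)=(1-|l|/N)^2\,\widehat h(l)$. Then $h_N(z_1\overline{z_2})b(z^N)$ is analytic, divisible by $z_1z_2$, and
\[
[h_N(z_1\overline{z_2})b(z^N)]_\times\le[b]_+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,g$ be analytic polynomials.

(a) For $|r|\le L$ put $f_r=\sum_{0\le i\le L,\ j\ge0}\widehat f(i,Nj+r)z_1^iz_2^j$, and define $g_r$ likewise. Comparing coefficients gives
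\[
\langle fg,b(z_1,z_2^N)\rangle=\sum_{|r|\le L}\langle f_rg_{-r},b\rangle.
\]
Moreover, $\sum_r\|f_r\|_\times^2=\sum_{i,j}\rho(i,j)|\widehat f(i,j)|^2$, where $\rho(i,j)$ equals $\omega_i$ if $i,j\le L$, equals $2\omega_i$ if $i\le L<j$, and vanishes if $i>L$. The symbol $b(z_1^N,z_2)$ leads in the same way to the weight $\rho(j,i)$. Since $\rho(i,j)+\rho(j,i)\le\omega_i+\omega_j$, the Cauchy--Schwarz inequality, applied to both sums together, proves the claim.

(b) Analyticity and divisibility follow from $N>\deg h$. Let $I_1,I_2$ be intervals of $N$ consecutive integers containing $0$. For $i,j\ge0$ and $z,w\in\T^2$ put
\begin{gather*}
f_{ij}(z)=\sum_{r\in I_1,\,s\in I_2}\widehat f(Ni+r,Nj+s)z_1^rz_2^s,\\
F_z(w)=\sum_{i,j\ge0}f_{ij}(z)w_1^iw_2^j.
\end{gather*}
Define $G_z$ in the same way from $g$ and the intervals $-I_1,-I_2$. We claim that
\begin{equation}\label{weights}
\int_{\T^2}h(z_1\overline{z_2})\|F_z\|_+^2\,d\sigma(z)\le\|f\|_\times^2.
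\end{equation}
It is enough to compare $(\omega_i+\omega_j)\int h(z_1\overline{z_2})|f_{ij}|^2d\sigma$ with the part of $\|f\|_\times^2$ coming from the coefficients of $f_{ij}$.

If $i,j>0$, that part is $4\|f_{ij}\|_2^2$ and we use $h\le1$.

If $i>0=j$, that part is $4\|f_{i0}\|_2^2-2\|f_{i0}(\cdot,0)\|_2^2$, and $f_{i0}$ is analytic in $z_2$. By concavity $\log(4-3h)\ge(1-h)\log4$. Thus Jensen's inequality gives, for fixed $z_1$ and every analytic polynomial $v$ of one variable,
\[
\int_\T(4-3h(z_1\overline{z_2}))|v(z_2)|^2d\sigma(z_2)\ge2\exp\int_\T\log|v|^2d\sigma\ge2|v(0)|^2.
\]
Take $v=f_{i0}(z_1,\cdot)$ and integrate in $z_1$. The case $j>0=i$ is symmetric.

If $i=j=0$, write $f_{00}=c+v$ with $c=\widehat f(0,0)$. The spectrum of $v$ lies in $\Z_+^2\setminus\{0\}$, so $v$ is orthogonal to $h(z_1\overline{z_2})$. Hence $2\int h(z_1\overline{z_2})|f_{00}|^2d\sigma\le|c|^2+2\|v\|_2^2$. This proves \eqref{weights}.

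The same estimate holds for $G_z$ and $g$, and so
\begin{equation}\label{LIJ}
\Big|\int_{\T^2}h(z_1\overline{z_2})\langle F_zG_z,b\rangle\,d\sigma(z)\Big|\le[b]_+\|f\|_\times\|g\|_\times.
\end{equation}
The integral is the sum of the terms
\[
\widehat f(\mu)\,\widehat g(\nu)\,\overline{\widehat h(l)}\;\overline{\widehat b(\alpha)},\qquad\mu+\nu=N\alpha+(l,-l),
\]
for which the residues $r\in I_1$ of $\mu_1$ and $s\in I_2$ of $\mu_2$ modulo $N$ satisfy $r-l\in I_1$ and $s+l\in I_2$. As $I_1$ runs through its $N$ possible values, $r$ occupies each position in $I_1$ exactly once, and similarly for $I_2$. Each term therefore occurs for the proportion $(1-|l|/N)^2$ of all pairs $(I_1,I_2)$. Consequently, the average of the integrals in \eqref{LIJ} is $\langle fg,h_N(z_1\overline{z_2})b(z^N)\rangle$.
\end{proof}

\begin{lemma}\label{flat}
For each integer $k\ge2$ there is an analytic polynomial $u$ on $\T^2$, divisible by $z_1z_2$, such that
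\[
\|\Gamma_u\|_{(2,2)}\le\frac2{\sqrt k},\qquad\|u\|_2^2\ge\frac1{2k},\qquad\|u\|_t^t\le\frac{C_t}k\quad(1\le t\le k).
\]
The constant $C_t$ depends only on $t$.
\end{lemma}

\begin{proof}
Let $Z_0$ be uniformly distributed on $\T$ and let
\[
Z_{k+1}=\xi_k(Z_k+Z_k'),
\]
where $\xi_k,Z_k,Z_k'$ are independent, $Z_k'$ is a copy of $Z_k$, and $\xi_k$ takes the values $0$ and $1$ with probability $1/2$. Let $\mathcal A_k$ be the set of analytic polynomials $b$, divisible by $z_1z_2$, with $\|b\|_\infty\le2^k$ and $[b]_\times\le1/2$. We claim that the law of $Z_k$ is a weak limit of laws of elements of $\mathcal A_k$.

For $k=0$ take $z_1z_2$. Given $b\in\mathcal A_k$, apply first part (a) and then part (b) of Lemma \ref{MLZ}, with two independently chosen values of $N$. The function $h_N$ arises from $h$ by two convolutions with a Fej\'er kernel, so $0\le h_N\le1$ and the resulting polynomial belongs to $\mathcal A_{k+1}$. Now let $N\to\infty$ in (b), then let $N\to\infty$ in (a), and finally let $h$ run through the Fej\'er means of the indicator of a half-circle. Since $h_N\to h$ uniformly, \eqref{equi} shows that the limit law is that of $\xi_k(B+B')$, where $B,B'$ are copies of $b$ and the three variables are independent. This law depends weakly continuously on the law of $b$, and the claim follows by induction.

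Put $\mu_j(k)=\E|Z_k|^{2j}$. The law of $Z_k$ is rotation invariant, so for $j\ge1$
\[
\mu_j(k+1)=\mu_j(k)+\frac12\sum_{i=1}^{j-1}\binom ji^2\mu_i(k)\mu_{j-i}(k),\qquad\mu_j(0)=1.
\]
Thus $\mu_1(k)=1$ and, by induction on $j$, $\mu_j(k)\le c_j(k+1)^{j-1}$. The probability $s_k$ that $Z_k\ne0$ satisfies $s_{k+1}\le s_k-s_k^2/2$. Hence $1/s_{k+1}\ge1/s_k+1/2$, and
\[
\E|Z_k|\le(s_k\mu_1(k))^{1/2}\le(2/k)^{1/2}.
\]

Choose $b\in\mathcal A_k$ such that $\|b\|_t^t$ is within a factor $2$ of $\E|Z_k|^t$ for $t=1,2,4,6,\dots,2k$, and put $u=b/\sqrt k$. The first estimate follows from \eqref{start} and the second from $\mu_1(k)=1$. The third holds for the listed values of $t$, and for the remaining ones we use $|u|^t\le|u|+|u|^{2\lceil t/2\rceil}$.
\end{proof}

A sufficiently large dilate of $u$ is almost independent of all polynomials of a given degree. This yields an inequality of Rosenthal--Burkholder type (cf. \cite{Bur73}), which we prove directly.

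\begin{lemma}\label{indep}
Let $k$ and $u$ be as in Lemma \ref{flat}. There are integers $N_1,\dots,N_k$ such that, with the notation
\[
u_i(z)=u(z^{N_i}),\qquad M_0=0,\qquad M_i=N_i\deg u,
\]
we have $N_i>(k+1)(M_{i-1}+1)$ and
\begin{equation}\label{ros}
\Big\|\sum_{i=1}^k\gamma_iu_i\Big\|_t\lesssim\Big(\frac1k\sum_{i=1}^k\|\gamma_i\|_t^t\Big)^{1/t}
\end{equation}
for $1<t\le k$ and all trigonometric polynomials $\gamma_i$ with $\deg\gamma_i\le kM_{i-1}$. The implied constant depends only on $t$.
\end{lemma}

\begin{proof}
Suppose that $M_{i-1}$ is known. We choose $N_i>(k+1)(M_{i-1}+1)$ so large that
\begin{equation}\label{almost}
\|Y+\gamma u_i\|_t^t\le\Big(1+\frac1k\Big)\iint|Y(z)+\gamma(z)u(w)|^t\,d\sigma(z)\,d\sigma(w)
\end{equation}
for all $t\in[1,k]$ and all $Y,\gamma$ of degree at most $(k+1)M_{i-1}$. To see that this is possible, normalize $\|Y\|_\infty+\|\gamma\|_\infty=1$, so that $(Y,\gamma,t)$ ranges over a compact set. On this set the left-hand sides form an equicontinuous family indexed by $N_i$. By \eqref{equi} they converge pointwise, hence uniformly, to the double integral. The latter is continuous and, since $u$ is not constant, strictly positive.

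For $y,a\in\C$ and $t>1$, Taylor's formula gives
\[
|y+a|^t\le|y|^t+t|y|^{t-2}\re(\overline ya)+C\big(|a|^t+|y|^{t-2}|a|^2\big),
\]
where $C=C(t)$, the last summand is omitted if $t\le2$, and the linear term is zero if $y=0$. Put $Y_i=\sum_{l\le i}\gamma_lu_l$ and $y_i=\|Y_i\|_t^t$. We apply \eqref{almost} to $Y_{i-1}$ and $\gamma_i$. The linear term disappears because $u$ has mean zero. H\"older's inequality and Lemma \ref{flat} then give
\[
y_i\le\Big(1+\frac1k\Big)\Big(y_{i-1}+\frac Ck\|\gamma_i\|_t^t+\frac Ck\,y_{i-1}^{1-2/t}\|\gamma_i\|_t^2\Big),
\]
again without the last summand if $t\le2$. Let $\rho$ be the right-hand side of \eqref{ros} and $y=\max y_i$. Since $(1+1/k)^k\le e$, iteration gives $y\lesssim\rho^t$ for $t\le2$ and $y\lesssim\rho^t+y^{1-2/t}\rho^2$ for $t>2$. In both cases $y\lesssim\rho^t$.
\end{proof}

The spectrum of $u_i$ lies in $[N_i,M_i]^2$. In particular, the functions $u_i$ are mutually orthogonal.

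\section{Weak products and Hankel operators}

Both main theorems rest on the following lemma. We derive them first and prove the lemma afterwards. By a \emph{dyadic step function} we mean a finite sum
\begin{equation}\label{step}
\varphi=\sum_{j=1}^ma_j\mathbf 1_{(0,2^{-j})},\qquad a_j\ge0.
\end{equation}

\begin{lemma}\label{key}
Let $\bp$ be admissible. For every dyadic step function $\varphi$ there are analytic polynomials $F$ and $b$ on $\T^2$ such that
\[
F^{**}\lesssim\varphi^{**},\qquad\|\Gamma_b\|_{\bp}\lesssim1,\qquad\|\varphi\|_{p_1}\lesssim|\langle F,b\rangle|.
\]
The implied constants depend only on $\bp$.
\end{lemma}

\begin{theorem}[Hardy spaces contained in a weak product]\label{main}
Let $d\ge2$, let $\bp$ be admissible and let $X$ be an r.i. space over $\T^d$. Then
\[
H[X]\subset H^{p_1}\odot\dots\odot H^{p_n}
\]
if and only if $X\subset L^{p_1}$.
\end{theorem}

\begin{proof}
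Sufficiency follows from $F=F\cdot1\cdots1$. Conversely, suppose that $H[X]\subset W_{\bp}$. Both spaces are continuously embedded in $L^1$, so the inclusion is bounded by the closed graph theorem. For $\varphi,F,b$ as in Lemma \ref{key}, we obtain from \eqref{dual} and \eqref{HLP}
\[
\|\varphi\|_{p_1}\lesssim|\langle F,b\rangle|\lesssim\|F\|_{W_{\bp}}\lesssim\|F\|_X\lesssim\|\varphi\|_X.
\]
Given $g\in X$, apply this to the function \eqref{step} determined by $a_1+\dots+a_j=g^*(2^{-j})$, $j\le m$. Then $\varphi\le g^*$, and letting $m\to\infty$ we get $\sum_{j\ge1}2^{-j}g^*(2^{-j})^{p_1}<\infty$. This sum dominates $\|g\|_{p_1}^{p_1}$.
\end{proof}

\begin{theorem}[Optimal space of symbols]\label{symbols}
Under the assumptions of Theorem \ref{main} the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every bounded Hankel form on $H^{p_1}\times\dots\times H^{p_n}$ has a symbol in $X$;
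\item[(ii)] every $\|\cdot\|_{\bp}$-limit of Hankel forms with polynomial symbols has a symbol in $X$;
\item[(iii)] $L^{p_1'}\subset X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Gamma$ is bounded, then a Hahn--Banach extension of $\Gamma(\cdot,1,\dots,1)$ to $L^{p_1}$ provides a symbol in $L^{p_1'}$. Thus (iii) implies (i), which trivially implies (ii).

Assume (ii). Let $X_0$ be the closed subspace of functions in $X$ whose Fourier coefficients vanish on $\Z_+^d$. The forms in (ii) constitute a Banach space. The conjugate linear map sending such a form to the class of its symbols in $X/X_0$ has closed graph, so it is bounded. Hence, for $\varphi,F,b$ as in Lemma \ref{key}, the form $\Gamma_b$ has a symbol $\Phi$ with $\|\Phi\|_X\lesssim1$, and
\[
\|\varphi\|_{p_1}\lesssim|\langle F,b\rangle|=|\langle F,\Phi\rangle|\lesssim\|F\|_{X'}\lesssim\|\varphi\|_{X'}.
\]
As in the previous proof, $X'\subset L^{p_1}$. Therefore $L^{p_1'}\subset X''=X$.
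\end{proof}

We turn to the proof of Lemma \ref{key}. The symbol $b$ will be a linear combination of the dilates $u_i$. For $\lambda_1,\dots,\lambda_k\ge0$ write
\[
|\lambda|_t=\Big(\frac1k\sum_{i=1}^k\lambda_i^t\Big)^{1/t},\qquad|\lambda|_\infty=\max_i\lambda_i,
\]
so that $|\lambda|_t$ is non-decreasing in $t$. If $1/p=\sum1/p_l<1$, then H\"older's inequality and \eqref{ros} bound the Hankel form of $\sum\lambda_iu_i$ by $C|\lambda|_{p'}$. The next lemma lowers the exponent $p'$ to $p_1'$.

\begin{lemma}\label{form}
Let $\bp$ be admissible. There are $\eta>0$ and $k_0$, depending only on $\bp$, with the following property. If $k\ge k_0$, the functions $u_i$ are as in Lemma \ref{indep} and $b=\sum_{i=1}^k\lambda_iu_i$ with $\lambda_i\ge0$, then
\[
\|\Gamma_b\|_{\bp}\lesssim|\lambda|_{p_1'}+k^{-\eta}|\lambda|_\infty.
\]
\end{lemma}

\begin{proof}
We take $k_0$ larger than $n$ and than the finitely many exponents, determined by $\bp$, for which \eqref{ros} is used below.

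Let $S_i$ be the Fourier projection onto $[0,M_i]^2$ and $\Delta_i=S_i-S_{i-1}$. For $E\subset\{1,\dots,n\}$ and $f=(f_1,\dots,f_n)$ put
\[
\Lambda_E(f)=\sum_{i=1}^k\lambda_i\Big\langle\prod_{l\in E}\Delta_if_l\prod_{l\notin E}S_{i-1}f_l,\ u_i\Big\rangle.
\]
These forms are defined on all of $(L^1)^n$. On $L^t$, $1<t<\infty$, they do not change when $f_l$ is replaced by $Pf_l$. It is therefore enough to estimate them on analytic polynomials, and we assume that all $f_l$ are such. Then
\[
\langle f_1\cdots f_n,u_i\rangle=\langle S_if_1\cdots S_if_n,u_i\rangle.
\]
Moreover, $\Lambda_\emptyset=0$ because $nM_{i-1}<N_i$. Hence
\begin{equation}\label{split}
\Gamma_b=\sum_{l=1}^n\Lambda_{\{l\}}+R,\qquad R=\sum_{|E|\ge2}\Lambda_E.
\end{equation}

\emph{One factor with high frequencies.} Let $1<q_1,\dots,q_n<\infty$ be any exponents with $\sum1/q_l\le1$. Fix $l$ and put $g_i=\prod_{a\ne l}S_{i-1}f_a$. The spectra of $g_iS_{i-1}f_l$ and $g_i(f_l-S_if_l)$ do not meet $[N_i,M_i]^2$. Thus
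\[
\Lambda_{\{l\}}(f)=\sum_{i=1}^k\lambda_i\langle f_lg_i,u_i\rangle=\Big\langle f_l,\sum_{i=1}^k\lambda_i\overline{g_i}\,u_i\Big\rangle.
\]
We have $\deg g_i\le kM_{i-1}$ and, by H\"older's inequality, $\|g_i\|_{q_l'}\lesssim\prod_{a\ne l}\|f_a\|_{q_a}$. So \eqref{ros}, with $t=q_l'$ and $\gamma_i=\lambda_i\overline{g_i}$, gives
\begin{equation}\label{one}
|\Lambda_{\{l\}}(f)|\lesssim|\lambda|_{q_l'}\prod_{a=1}^n\|f_a\|_{q_a}.
\end{equation}
Taking $q_a=p_a$ and using $p_l'\le p_1'$, we see that the first sum in \eqref{split} has norm $\lesssim|\lambda|_{p_1'}$.

\emph{The remainder.} If $\bp=(2,2)$, then Lemma \ref{MLZ} is the only further ingredient, through the estimate
\begin{equation}\label{dil}
\|\Gamma_{u_i}\|_{(2,2)}\le\|\Gamma_u\|_{(2,2)}\le2k^{-1/2}.
\end{equation}
We need \eqref{dil} for the other $\bp$ as well. To check its first inequality, let $N=N_i$ and, for analytic polynomials $g,h$ and $r\in\{0,\dots,N-1\}^2$, put
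\[
g^r=\sum_{\alpha\in\Z_+^2}\widehat g(N\alpha+r)z^\alpha,\qquad h^r=\sum_{\alpha\in\Z_+^2}\widehat h(N\alpha-r)z^\alpha.
\]
Then $\langle gh,u_i\rangle=\sum_r\langle g^rh^r,u\rangle$, while $\sum_r\|g^r\|_2^2=\|g\|_2^2$ and $\sum_r\|h^r\|_2^2=\|h\|_2^2$. This proves \eqref{dil}. For $\bp=(2,2)$ we conclude that
\[
|R(f)|\le2k^{-1/2}|\lambda|_\infty\sum_{i}\|\Delta_if_1\|_2\|\Delta_if_2\|_2\le2k^{-1/2}|\lambda|_\infty\|f_1\|_2\|f_2\|_2,
\]
as required.

Now let $\sum1/p_l<1$. We estimate $R$ for two other tuples of exponents and interpolate. First, if $1/q=\sum1/q_l<1$, then $\|b\|_{q'}\lesssim|\lambda|_\infty$ by \eqref{ros}. H\"older's inequality, \eqref{split} and \eqref{one} yield
\begin{equation}\label{rough}
|R(f)|\lesssim|\lambda|_\infty\prod_l\|f_l\|_{q_l}.
\end{equation}

Second, suppose that $\|f_l\|_{4n}\le1$ for all $l$. Let $|E|\ge2$ and choose distinct $a,c\in E$. In the $i$-th term of $\Lambda_E$, let $G_i$ be the product of the $n-2$ factors other than $\Delta_if_a$ and $\Delta_if_c$. It is analytic and $\|G_i\|_4\lesssim1$. Since $4n\ge8$,
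\[
\|G_i\Delta_if_a\|_2\lesssim\|\Delta_if_a\|_4\le\|\Delta_if_a\|_2^{1/3}\|\Delta_if_a\|_8^{2/3}\lesssim\|\Delta_if_a\|_2^{1/3}.
\]
We use \eqref{dil}, H\"older's inequality with the exponents $6,2,3$, and the orthogonality of the projections $\Delta_i$, to get
\[
|\Lambda_E(f)|\lesssim k^{-1/2}|\lambda|_\infty\sum_{i=1}^k\|\Delta_if_a\|_2^{1/3}\|\Delta_if_c\|_2\le k^{-1/2}k^{1/3}|\lambda|_\infty.
\]
Consequently,
\begin{equation}\label{small}
|R(f)|\lesssim k^{-1/6}|\lambda|_\infty\prod_l\|f_l\|_{4n}.
\end{equation}

For a sufficiently small $\theta>0$ the equations
\[
\frac1{p_l}=\frac\theta{4n}+\frac{1-\theta}{q_l}
\]
define exponents $1<q_l<\infty$ with $\sum1/q_l<1$. Interpolating between \eqref{rough} and \eqref{small} on the full Lebesgue spaces, we find that the norm of $R$ on $L^{p_1}\times\dots\times L^{p_n}$ is $\lesssim k^{-\theta/6}|\lambda|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
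Write $q=p_1$ and let $\varphi\neq0$ be given by \eqref{step}. By homogeneity we may assume that $\sum_j2^{-j}a_j^q=1$. On $(2^{-i-1},2^{-i})$ we have
\[
2^{-i/q}\varphi=\sum_{j\le\min(i,m)}2^{-(i-j)/q}\,2^{-j/q}a_j,
\]
so $\|\varphi\|_q\lesssim1$ by Young's convolution inequality.

Let $k\ge\max(k_0,4)$ be a multiple of $2^m$ so large that $k^{-\eta}\max_ja_j^{q-1}\le1$. Choose disjoint intervals of integers $I_1,\dots,I_m\subset\{1,\dots,k\}$ with $|I_j|=2^{-j}k$, and put
\[
v_j=\sum_{i\in I_j}u_i,\qquad b=\sum_{j=1}^ma_j^{q-1}v_j.
\]
The coefficients $\lambda_i$ of $b$ satisfy $|\lambda|_{q'}=1$. Hence $\|\Gamma_b\|_{\bp}\lesssim1$ by Lemma \ref{form}.

To define $F$ we truncate each $v_j$. By Lemmas \ref{flat} and \ref{indep},
\[
\|v_j\|_1\lesssim2^{-j},\qquad\|v_j\|_2^2\ge2^{-j-1},\qquad\|v_j\|_4^4\lesssim2^{-j}.
\]
Let $A\ge1$. The Kislyakov--Xu theorem, applied to the splitting of $v_j$ according to whether $|v_j|\le A$, gives $G_j\in H^\infty(\T^2)$ with
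\[
\|G_j\|_\infty\lesssim A,\qquad\|v_j-G_j\|_1\lesssim A^{-3}\|v_j\|_4^4\lesssim A^{-3}2^{-j},
\]
where the constants do not depend on $A$. On the set $\{|v_j|>A\}$ we have $|v_j-G_j|\lesssim|v_j|$. Therefore
\[
|\langle v_j-G_j,v_j\rangle|\lesssim A\|v_j-G_j\|_1+\int_{\{|v_j|>A\}}|v_j|^2d\sigma\lesssim A^{-2}2^{-j}.
\]
Fixing $A$ as a sufficiently large absolute constant, we obtain
\begin{equation}\label{Gj}
\|G_j\|_\infty\lesssim1,\qquad\|G_j\|_1\lesssim2^{-j},\qquad\re\langle G_j,v_j\rangle\ge2^{-j-2}.
\end{equation}

Let $V_M$ be the product de la Vall\'ee Poussin kernel on $\T^2$. It has degree $2M+1$, satisfies $\|V_M\|_1\le9$, and $\widehat{V_M}=1$ on $[-M,M]^2$. If $I_j=\{\alpha+1,\dots,\beta\}$, put
\[
F_j=(V_{M_\beta}-V_{M_\alpha})*G_j.
\]
Since $N_i>2M_{i-1}+1$, the Fourier coefficients of $V_{M_\beta}-V_{M_\alpha}$ equal $1$ on the spectrum of $u_i$ if $i\in I_j$, and vanish there otherwise. Thus the analytic polynomial $F_j$ satisfies \eqref{Gj} in place of $G_j$ and is orthogonal to $v_l$ for $l\ne j$. In particular, $\int_0^tF_j^*\lesssim\min(t,2^{-j})$. For $F=\sum_ja_jF_j$ we get
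\[
\int_0^tF^*\lesssim\sum_ja_j\min(t,2^{-j})=\int_0^t\varphi
\]
and
\[
\re\langle F,b\rangle=\sum_ja_j^q\re\langle F_j,v_j\rangle\ge\frac14.\qedhere
\]
\end{proof}

Let us record what the main theorems say about Hankel operators and about weak factorization of $H^p$ itself.

\begin{corollary}\label{operators}
Let $d\ge2$, $1<q<p<\infty$ and $s=\max(p',q)$. Every bounded Hankel operator from $H^p(\T^d)$ to $H^q(\T^d)$ has a symbol in $L^s$. There is a compact one which has no symbol in $L^t$ for any $t>s$, and in particular none in $L^r$, $1/r=1/q-1/p$.
\end{corollary}

\begin{proof}
We have $\overline{\langle H_bf,g\rangle}=\Gamma_b(\overline{Jf},g)$, and $f\mapsto\overline{Jf}$ is a conjugate linear isometry of $H^p$ onto itself. Since $P$ is bounded on $L^{q'}$, the norm of $H_b$ is equivalent to the norm of $\Gamma_b$ on $H^p\times H^{q'}$. The pair $(p,q')$, arranged in non-decreasing order, is admissible and has $p_1'=s$. Apply Theorem \ref{symbols} to $X=L^s$ and to the Lorentz space $X=L^{s,1}$. The latter contains every $L^t$, $t>s$, but does not contain $L^s$. Polynomial symbols give operators of finite rank, so the form violating (ii) corresponds to a compact operator. Finally, $1/r=1/q-1/p=1/p'-1/q'$ shows that $r>s$.
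\end{proof}

\begin{corollary}\label{proper}
Let $d\ge2$, $n\ge2$, $1<p_l<\infty$ and $1/p=\sum1/p_l\le1$. Then $H^{p_1}\odot\dots\odot H^{p_n}$ is a proper subspace of $H^p(\T^d)$.
\end{corollary}

\begin{proof}
For $p>1$ take $X=L^p$ in Theorem \ref{main}. For $p=1$ the weak product is contained in $H^{p_1}\odot H^{p_1'}$. Let $u$ be as in Lemma \ref{flat} and let $\|u\|_*$ be the norm of the functional $\langle\cdot,u\rangle$ on $H^1$. Then $\|u\|_*\ge\|u\|_2^2/\|u\|_1\gtrsim1$. Choose $0<\theta<1$ and $1<t<\infty$ with $1/p_1=\theta/2+(1-\theta)/t$. Interpolation of the form $\Gamma_u(P\,\cdot,P\,\cdot)$ between the pairs $(2,2)$ and $(t,t')$ gives
\[
\|\Gamma_u\|_{(p_1,p_1')}\lesssim k^{-\theta/2}\|u\|_*^{1-\theta}\lesssim k^{-\theta/2}\|u\|_*.
\]
If $H^{p_1}\odot H^{p_1'}$ were equal to $H^1$, the open mapping theorem and \eqref{dual} would give $\|u\|_*\lesssim\|\Gamma_u\|_{(p_1,p_1')}$. This is impossible for large $k$.
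\end{proof}

\begin{example}
On the circle $H^4\odot H^4=H^2$. On $\T^d$, $d\ge2$, this weak product contains the Hardy--Lorentz space $H[L^{s,t}]$, $1<s<\infty$, $1\le t\le\infty$, exactly when $s>4$, or $s=4$ and $t\le4$. It contains the Hardy--Orlicz space $H[L^\Phi]$ exactly when $\liminf_{x\to\infty}\Phi(x)/x^4>0$.
\end{example}

When $\sum1/p_l=1$ and $\bp\ne(2,2)$, we have proved Corollary \ref{proper} but not the optimal statement, because \eqref{rough} is not available.

\begin{question}
Does Theorem \ref{main} hold for all $\bp$ with $\sum1/p_l=1$?
\end{question}

\section{Off-diagonal estimates for bi-commutators}

Let $\mathcal H_1,\mathcal H_2$ be the Hilbert transforms in the two variables of $\R^2$ and let
\[
C_b=[\mathcal H_1,[b,\mathcal H_2]].
\]
We write $L^{s}L^{t}$ for $L^s_{x_1}(\R;L^t_{x_2}(\R))$. For a function $b$ on $\R$ with values in a Banach space $Y$, put
\[
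\|b\|_{\dot L^r(Y)}=\inf_{y\in Y}\|b-y\|_{L^r(\R;Y)},\qquad
\|b\|_{\mathrm{BMO}(Y)}=\sup_I\frac1{|I|}\int_I\|b-b_I\|_Y,
\]
where $b_I$ is the mean of $b$ over the interval $I$. The scalar spaces $\dot L^r$ and $\mathrm{BMO}$ are taken modulo constants.

In this section $1<q_i\le p_i<\infty$, $(p_1,p_2)\ne(q_1,q_2)$ and $1/r_i=1/q_i-1/p_i$. No order between $p_1$ and $p_2$ is assumed. Set
\[
\mathcal X=\begin{cases}
\dot L^{r_1}(\dot L^{r_2}),&p_1>q_1,\ p_2>q_2,\\
\mathrm{BMO}(\dot L^{r_2}),&p_1=q_1,\ p_2>q_2,\\
\dot L^{r_1}(\mathrm{BMO}),&p_1>q_1,\ p_2=q_2,
\end{cases}
\]
where the outer norm is taken in $x_1$. It was proved in \cite[Introduction, main theorem]{AHLMO} that
\begin{equation}\label{upper}
\|C_b\|_{L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}}\lesssim\|b\|_{\mathcal X},\qquad b\in L^2_{\mathrm{loc}}(\R^2).
\end{equation}

\begin{theorem}\label{comm}
In each of the three cases there are Schwartz functions $B$ with $\|B\|_{\mathcal X}=1$ for which $\|C_B\|_{L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}}$ is arbitrarily small. Thus \eqref{upper} cannot be reversed.
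\end{theorem}

\begin{proof}
Fix $\theta>0$ so small that the equations
\[
\frac1{p_i}=\frac\theta2+\frac{1-\theta}{\tilde p_i},\qquad\frac1{q_i}=\frac\theta2+\frac{1-\theta}{\tilde q_i}
\]
define exponents in $(1,\infty)$. Then $1/\tilde q_i-1/\tilde p_i=1/\tilde r_i$ with $\tilde r_i=(1-\theta)r_i$. Let $\mathcal T=\{\tilde r_2,r_2'\}$ if $p_2>q_2$, and $\mathcal T=\{4/3\}$ otherwise. For large $k$ take $u$ from Lemma \ref{flat} and put
\[
w(z)=u(z_1z_2,z_2^N),\qquad N=2L+1,\quad L\ge\deg u.
\]
Then $\|w\|_2=\|u\|_2$, and $w$ has mean zero in each variable separately. For continuous $\Phi$ on $\T^2$, the integrals $\int_\T\Phi(z_1z_2,z_2^N)d\sigma(z_2)$ converge to $\int_{\T^2}\Phi\,d\sigma$ uniformly in $z_1$, as one checks on characters. We may therefore fix $N$ so large that
\begin{equation}\label{slices}
\sup_{z_1\in\T}\|w(z_1,\cdot)\|_t\lesssim k^{-1/t},\qquad t\in\mathcal T.
\end{equation}

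For analytic polynomials $f,g$ and $|r|\le L$ put
\[
f_r=\sum_{0\le i\le L,\ j\ge0}\widehat f(i,i+Nj+r)z_1^iz_2^j,
\]
and define $g_r$ likewise. If $0\le i\le L$, every non-negative integer is uniquely of the form $i+Nj+r$ with $j\ge0$ and $|r|\le L$. Hence $\langle fg,w\rangle=\sum_r\langle f_rg_{-r},u\rangle$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{wH}
\|\Gamma_w\|_{(2,2)}\le\|\Gamma_u\|_{(2,2)}\le2k^{-1/2}.
\end{equation}

Fix a Schwartz function $\psi(x)=\int\widehat\psi(\xi)e^{2\pi i\xi x}d\xi$, where $\widehat\psi\ge0$ is supported in $(0,1/12)$ and has integral $1$. Then $\re(\psi(x_1)\psi(x_2))\ge1/2$ on $[0,1]^2$ and $|\psi|\ge1/2$ on $[0,1]$. Our symbol is
\[
B(x)=\psi(x_1)\psi(x_2)\,w(e^{2\pi ix_1},e^{2\pi ix_2}).
\]

\emph{The $L^2$ estimate.} The spectrum of $B$ lies in the positive quadrant. So $C_B=4P_+BP_-$, where $P_\pm$ are the Fourier projections onto $\pm[0,\infty)^2$. Let $f,g\in L^2(\R^2)$ have spectra in $[0,\infty)^2$. Then $\int fg\overline B\,dx$ is an average, over $\xi\in(0,1/12)^2$, of the quantities
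\[
\sum_\gamma\overline{\widehat w(\gamma)}\,\widehat{fg}(\gamma+\xi)=\int_{[0,1)^2}\sum_{\alpha,\beta\in\Z_+^2}\overline{\widehat w(\alpha+\beta)}\,\widehat f(\alpha+\tau)\,\widehat g(\beta+\xi-\tau)\,d\tau.
\]
Indices outside $\Z_+^2$ do not contribute, because the coordinates of $\tau$ and of $\xi-\tau$ are less than $1$. By \eqref{wH} and the Cauchy--Schwarz inequality in $\tau$, each of these quantities has modulus at most $2k^{-1/2}\|f\|_2\|g\|_2$. Thus
\begin{equation}\label{L2}
\|C_B\|_{L^2\to L^2}\le8k^{-1/2}.
\end{equation}

\emph{A lower bound for $\|B\|_{\mathcal X}$.} Let $A(x)=\mathbf 1_{[0,1]^2}(x)\,w(e^{2\pi ix_1},e^{2\pi ix_2})$. Then
\[
\re\int_{\R^2}B\overline A\,dx\ge\frac12\|w\|_2^2\ge\frac1{4k}.
\]
Put $Y=\dot L^{r_2}$, $t=r_2'$ if $p_2>q_2$, and $Y=\mathrm{BMO}$, $t=4/3$ otherwise. The function $A(x_1,\cdot)$ has integral zero. By \eqref{slices} it defines a functional on $Y$ of norm $\lesssim k^{-1/t}$, where in the second case we use the John--Nirenberg inequality. Since $A$ also has integral zero in $x_1$, we may subtract any fixed $y\in Y$ from $B(x_1,\cdot)$. Therefore
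\[
\frac1k\lesssim k^{-1/t}\inf_{y\in Y}\int_0^1\|B(x_1,\cdot)-y\|_Y\,dx_1\le k^{-1/t}\|B\|_{\mathcal X}.
\]
This means that
\begin{equation}\label{lower}
\|B\|_{\mathcal X}\gtrsim k^{-1/r_2}\ \text{ if }p_2>q_2,\qquad\|B\|_{\mathcal X}\gtrsim k^{-1/4}\ \text{ if }p_2=q_2.
\end{equation}

\emph{The cases with $p_2>q_2$.} Both Hilbert transforms are bounded on $L^sL^t$ for $1<s,t<\infty$. Expanding $C_B$ into four terms and using H\"older's inequality and \eqref{slices}, we get
\[
\|C_B\|_{L^{\tilde p_1}L^{\tilde p_2}\to L^{\tilde q_1}L^{\tilde q_2}}\lesssim\|B\|_{L^{\tilde r_1}L^{\tilde r_2}}\lesssim k^{-1/\tilde r_2}.
\]
This includes the case $\tilde r_1=\infty$. Interpolation with \eqref{L2}, followed by \eqref{lower}, gives
\[
\|C_B\|_{L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}}\lesssim k^{-\theta/2}k^{-1/r_2}\lesssim k^{-\theta/2}\|B\|_{\mathcal X}.
\]

\emph{The case $p_2=q_2$.} We have $\|B(x_1,\cdot)\|_{\mathrm{BMO}}=|\psi(x_1)|\kappa(x_1)$, where $\kappa$ is bounded and $1$-periodic. This tends to zero at infinity, so only $y=0$ gives a finite value in the definition of $\|B\|_{\dot L^s(\mathrm{BMO})}$, $1\le s<\infty$. That norm is therefore equivalent to $\|\kappa\|_{L^s(0,1)}$, with constants depending only on $s$ and $\psi$. Since $\tilde r_1<r_1$, estimate \eqref{upper} yields
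\[
\|C_B\|_{L^{\tilde p_1}L^{\tilde p_2}\to L^{\tilde q_1}L^{\tilde q_2}}\lesssim\|B\|_{\dot L^{\tilde r_1}(\mathrm{BMO})}\lesssim\|B\|_{\mathcal X}.
\]
Interpolating with \eqref{L2} and using \eqref{lower}, we obtain
\[
\|C_B\|_{L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}}\lesssim k^{-\theta/2}\|B\|_{\mathcal X}^{1-\theta}\lesssim k^{-\theta/4}\|B\|_{\mathcal X}.
\]

In all three cases it remains to normalize $B$ and let $k\to\infty$.
\end{proof}

\end{document}
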